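\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{main}}
\newtheorem*{ThmB}{Theorem \ref{general}}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Lf}{\mathcal L}\newcommand{\Ei}{\mathcal E}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cR}{\mathcal R}
\newcommand{\ab}{\lvert\cdot\rvert}\newcommand{\st}{\mathfrak{st}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Nm}{Nm}
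\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

\title[Degenerate Eisenstein Series in the Left Half-Plane]{The Heisenberg Eisenstein Series on Quasi-Split Forms of $Spin_8$ in the Left Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segal determined the poles in $\Real(s)>0$ of the degenerate Eisenstein series attached to the Heisenberg parabolic subgroup of a quasi-split form of $Spin_8$.

In Part 1 we extend this to the whole complex plane. For every form, every unitary Hecke character and every finite set $S$ of places, Archimedean or not, we compute the exact order of the series at each point of $\Real(s)\le 0$ on sections spherical outside $S$. In Part 2 we deduce that the twisted partial standard $\Lf$-function of $G_2$ has no poles other than $s=1,2$. We also prove the analogous formula for all maximal parabolic subgroups of all split simple groups, for large $S$ and sections spherical at infinity.
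\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GS15} and \cite{Seg17}, Gurevich and Segal expressed the twisted standard $\Lf$-function of a cuspidal representation of $G_2$ as an integral against a degenerate Eisenstein series on a quasi-split form of $Spin_8$. Segal then found the poles of this series in $\Real(s)>0$ \cite{Seg18}, and later their residues \cite{Seg19}. This paper treats the rest of the plane, where the order of a pole depends on the set of places at which the section may ramify.

More precisely, let $E$ be an \'etale cubic algebra over a number field $F$, let $H_E$ be the associated form of $Spin_8$, and let $P=MU$ be its Heisenberg parabolic subgroup. For a unitary Hecke character $\chi$, let $I(\chi,s)$ be the normalized induction of $(\chi\ab^s)\circ\det_M$, and let $\Ei(\chi,f_s,s,g)$ be the Eisenstein series of a section $f_s$. The symbol $\ord$ counts poles positively and zeros negatively. Let $S$ be a finite set of places outside of which $\chi$ is unramified. It may be empty, and it need not contain the Archimedean places. Put
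\[
n_S(\chi,s_0)=\sup\ \ord_{s=s_0}\Ei(\chi,f_s,s,g),
\]
where the supremum is over all $g$ and all $K$-finite holomorphic sections spherical outside $S$. Since $I(\chi,s+iy)=I(\chi\ab^{iy},s)$, nothing is lost by taking $s_0$ real.

Write the permutation representation of $\mathrm{Gal}(\overline F/F)$ attached to $E$ as $1\oplus\tau_E$. Segal's theorem says that the order of the pole at $\sigma>0$ is the number $d(\chi,\sigma)$ given by
\[
\begin{array}{|c|c|c|c|}\hline
\sigma=\frac12,\ \chi^2=1&\sigma=\frac32&\sigma=\frac52,\ \chi=1&\text{otherwise}\\ \hline
1&\text{multiplicity of $\chi$ in $\tau_E$}&1&0\\ \hline
\end{array}
\]
The usual normalizing factor of the series is the product of complete $\Lf$-functions
\[
b(s)=\Lf(s+\tfrac52,\chi)\,\Lf(s+\tfrac32,\chi\otimes\tau_E)\,\Lf(2s+1,\chi^2).
\]
Let $b_\nu$ be its factor at a place $\nu$, let $b^S=\prod_{\nu\notin S}b_\nu$, and set
\[
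e_\nu=\begin{cases}
\ord_{s=s_0}b_\nu(s),&\nu\text{ finite or real},\\
\ord_{s=s_0}\big(b_\nu(s)/\Lf_\nu(s+\frac12,\chi)\big),&\nu\text{ complex}.
\end{cases}
\]
The main result of Part 1 is the following.

\begin{ThmA}
For all $E$, $\chi$ and $S$ as above and all $s_0\le0$,
\[
n_S(\chi,s_0)=\max\Big\{d(\chi,-s_0),\ \sum_{\nu\in S}e_\nu\Big\}-\ord_{s=s_0}b(s).
\]
\end{ThmA}

For $\chi_\nu=1$, the values of $e_\nu$ at the three points where $d$ can be non-zero are
\[
\begin{array}{|l|c|c|c|}\hline
&s_0=-\frac12&s_0=-\frac32&s_0=-\frac52\\ \hline
\nu\text{ finite, $E_\nu$ a product of $k$ fields}&1&k-1&1\\ \hline
E_\nu=\R\times\R\times\R&1&3&2\\ \hline
E_\nu=\R\times\C&1&2&3\\ \hline
\nu\text{ complex}&0&2&3\\ \hline
\end{array}
\]
If $S$ contains a finite or a real place, the theorem says that
\[
b^S(s)\prod_{\nu\in S\text{ complex}}\Lf_\nu(s+\tfrac12,\chi)\cdot\Ei(\chi,f_s,s,g)
\]
is holomorphic in $\Real(s)\le0$, and is non-zero at any given point there for some section. So this normalization is optimal. For $\chi$ of finite order, the order is unbounded as $S$ grows at exactly three points: $-\frac12$, $-\frac32$ and $-\frac52$.

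The functional equation leaves two problems. One is to find the exact poles of the local intertwining operator. The product of the rank-one bounds is too large, and at the Archimedean places we use a Bernstein--Sato identity instead. The other arises when $-s_0$ is itself a pole. One might expect the local and global orders to add. We show that a single place with $e_\nu>0$ removes the entire pole at $-s_0$, which explains the maximum in the formula.

Part 2 contains two applications. The first is that $\Lf^S(s,\pi,\chi,\st)$ is holomorphic on $\C\setminus\{1,2\}$ for cuspidal $\pi$ on $G_2$ and $\chi$ of finite order (Corollary~\ref{G2}). The second concerns other groups, for which $b(s)$ is defined in Section~\ref{notation}.

\begin{ThmB}
Let $P$ be a maximal parabolic subgroup of a split, simple, simply-connected group. Let $\chi$ be of finite order and trivial at infinity. Let $S$ be a finite set of finite places which contains the ramified places of $\chi$ and a place $\nu_0$ such that $\chi_{\nu_0}$ has the same order as $\chi$. Then $n_S(\chi,s_0)=-\ord_{s=s_0}b^S(s)$ whenever $\Real(s_0)<0$.
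\end{ThmB}

For $\chi=1$ any non-empty $S$ is allowed. Unlike Theorem~\ref{main}, this result does not cover non-spherical Archimedean sections.

Negative points were studied for Siegel Eisenstein series in \cite{KR90} and \cite{Ike92}, and for $Sp_4$ over $\Q$ by Hanzer and Mui\'c \cite{HM}. Hegde \cite{Heg} treats the spherical section of split groups in the right half-plane. Halawi and Segal \cite{HS} treat the groups of type $E_n$ there. They note that orders of poles in the left half-plane may be unbounded, and they leave that half-plane aside. Poles of local intertwining operators on degenerate principal series of split groups are also studied in \cite{Hsu}, and we claim no novelty for Lemma~\ref{finite}(1).

\part{The Degenerate Eisenstein Series}

\section{Definitions and Notations}\label{notation}

\subsection{Groups and Characters}
In this section and the next, $(G,P)$ is either $H_E$ with its Heisenberg parabolic subgroup or a pair as in Theorem~\ref{general}. Fix a Borel subgroup $B=TN\subset P=MU$ and a Chevalley--Steinberg system. The word \emph{spherical} refers to the maximal compact subgroups attached to this system. Let $\Phi_M^+$ and $\Phi_U$ be the positive roots in $M$ and in $U$. Let $\rho_M$ be the half-sum of $\Phi_M^+$, and let $\omega$ be the fundamental weight attached to $P$.

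Let $W$ be the relative Weyl group and $w_l$ its longest element. Put
\[
R(w)=\{\alpha>0: w\alpha<0\},\qquad W(P,G)=\{w\in W: R(w)\subset\Phi_U\}.
\]
The longest element of $W(P,G)$ is denoted by $w_0$. For a quasi-character $\mu$ of $T$, let $I_B(\mu)$ be the normalized induction. Let $\mu_\alpha=\mu\circ\alpha^\vee$, a quasi-character over the field of definition of $\alpha$. Then
\[
I(\chi,s)\subset I_B(\mu_s),\qquad \mu_s=(\chi\circ\omega)\,\ab^{\,s\omega-\rho_M}.
\]
The subspace $I(\chi,s)$ consists of the functions that are left invariant under the subgroups $SL_2(\alpha)$ attached to the simple roots $\alpha$ of $M$. Near a point $s_0$ we write $t=s-s_0$. The order of an operator is its maximal order on holomorphic sections.

\subsection{Quasi-Split Forms of $Spin_8$}
Number the absolute simple roots so that $\alpha_2$ is the central node, and let $w_1,\dots,w_4$ be the simple reflections. If $E$ is not a field, we take $\alpha_1$ to be defined over $F$. The absolute roots in $U$ are the highest root $\theta=\omega$ and the roots
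\[
\gamma_I=\alpha_2+\sum_{i\in I}\alpha_i,\qquad I\subset\{1,3,4\}.
\]
Up to composition with a norm,
\begin{equation}\label{values}
\mu_{s,\gamma_I}=\chi\ab^{s+\frac32-|I|},\qquad \mu_{s,\theta}=\chi^2\ab^{2s}.
\end{equation}
With $w_M=w_1w_3w_4$, we have $w_0=w_2w_Mw_2w_Mw_2$, which is the reflection in $\theta$. From right to left, the five factors account for the $\gamma_I$ with $|I|=0$, those with $|I|=1$, the root $\theta$, those with $|I|=2$, and $\gamma_{134}$.

For $w\in W(P,G)$ we regard $R(w)$ as a Galois-stable set of absolute roots. It is closed under addition of roots. If it contains $\gamma_I$, it contains $\gamma_J$ for all $J\subset I$. Since $-w_0\gamma_I=\theta-\gamma_I=\gamma_{I^c}$, we have
\begin{equation}\label{complement}
\gamma_I\in R(ww_0)\iff\gamma_{I^c}\notin R(w),\qquad
\theta\in R(ww_0)\iff\theta\notin R(w).
\end{equation}
Along with $b(s)$ we use
\[
a(s)=\Lf(s-\tfrac32,\chi)\,\Lf(s-\tfrac12,\chi\otimes\tau_E)\,\Lf(2s,\chi^2).
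\]
As $\tau_E$ is a sum of monomial representations, $a$ and $b$ are products of Hecke $\Lf$-functions.

\subsection{Split Groups}
Let $n_j(h)$ be the number of $\alpha\in\Phi_U$ with $\langle\omega,\alpha^\vee\rangle=j$ and $\langle-\rho_M,\alpha^\vee\rangle=h$. For these roots $\mu_{s,\alpha}=\chi^j\ab^{js+h}$. For fixed $j$, the $n_j(h)$ are the weight multiplicities of a representation of the principal $\mathfrak{sl}_2$ of the dual group of $M$. The irreducible representation of dimension $2h+1$ occurs in it $m_j(h)=n_j(h)-n_j(h+1)$ times. We put $m_j(h)=0$ for $h<0$ and
\[
a(s)=\prod_{j,h}\Lf(js-h,\chi^j)^{m_j(h)},\qquad
b(s)=\prod_{j,h}\Lf(js+h+1,\chi^j)^{m_j(h)}.
\]

For all our groups the following product telescopes, locally and globally:
\begin{equation}\label{telescope}
\prod_{\alpha\in\Phi_U}\frac{\Lf(0,\mu_{s,\alpha})}{\Lf(1,\mu_{s,\alpha})}=\frac{a(s)}{b(s)}.
\end{equation}
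In $\Real(s)<0$ the function $a$ has neither zeros nor poles, and the same holds for $a_\nu$ at finite $\nu$.

\section{Background on Eisenstein Series and Intertwining Operators}

\subsection{The Constant Term}
We refer to \cite{Lan76} and \cite{MW95} for the following facts. The standard operator $\M(w,\mu):I_B(\mu)\to I_B(w\mu)$ equals $r(w,\mu)\N(w,\mu)$, where $\N=\otimes\N_\nu$ is the normalized operator and
\[
r(w,\mu)=\prod_{\alpha\in R(w)}\frac{\Lf(0,\mu_\alpha)}{\epsilon(0,\mu_\alpha)\Lf(1,\mu_\alpha)}
=\prod_{\alpha\in R(w)}\frac{\Lf(1,\mu_\alpha^{-1})}{\Lf(1,\mu_\alpha)}.
\]
Both $\M$ and $\N$ are multiplicative in $w$. If $\alpha$ is simple and $\mu_\alpha=1$, then by \cite[Proposition 6.3]{KS88}
\begin{equation}\label{minusone}
\M(w_\alpha,\mu)=-1,\qquad \N(w_\alpha,\mu)=1.
\end{equation}
We write $\M(s)$ and $\N(s)$ for the restrictions of $\M(w_0,\mu_s)$ and $\N(w_0,\mu_s)$ to $I(\chi,s)$.

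The series $\Ei(\chi,f_s,s,\cdot)$ has the same order at every point as its constant term
\begin{equation}\label{CT}
\sum_{w\in W(P,G)}r(w,\mu_s)\,\N(w,\mu_s)f_s .
\end{equation}
It is holomorphic on $\Real(s)=0$. For $G=H_E$ it satisfies
\begin{equation}\label{FE}
\Ei(\chi,f_s,s,g)=\Ei(\chi^{-1},\M(s)f_s,-s,g).
\end{equation}

\begin{Lem}\label{exponents}
Let $\lambda=\sigma\omega-\rho_M$ with $\sigma\in\R$, and let $w\in W(P,G)$.
\begin{enumerate}
\item If $\sigma>0$ and $w\lambda=\lambda$, then $w=1$.
\item If $\sigma<0$ and $w\lambda=w_0\lambda$, then $w=w_0$.
\item If $G=H_E$, $\sigma=0$ and $w\lambda=\lambda$, then $w\in\{1,w_0\}$.
\end{enumerate}
Consequently the order of $\Ei(\chi,f_s,s,\cdot)$ at $s_0$ is at least that of $f_s$ if $\Real(s_0)>0$, and at least that of $\M(s)f_s$ if $\Real(s_0)<0$.
\end{Lem}

\begin{proof}
Use a $W$-invariant inner product. Since $w\Phi_M^+$ consists of positive roots, $(w\rho_M,\omega)\ge0$, with equality only if $w$ normalizes $M$. If $w\lambda=\lambda$, then
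\[
\sigma(\omega,\omega)=\sigma(w\omega,\omega)-(w\rho_M,\omega).
\]
This forces $w\omega=\omega$ when $\sigma>0$, and $w\omega=\pm\omega$ when $\sigma=0$. An element of $W(P,G)$ is determined by $w\omega$, so (1) and (3) follow. For (2), apply (1) to $ww_0^{-1}$ and the standard Levi subgroup $w_0Mw_0^{-1}$.

Left translation by $T(\A)$ acts on the $w$-term of \eqref{CT} by $\delta_B^{1/2}\,w\mu_s$. If this character differs at $s_0$ from all the others, the term can be isolated by a combination of translations with holomorphic coefficients. This gives the last assertion.
\end{proof}

\subsection{Normalized Local Operators}
Fix a place and drop it from the notation. The local operators $\N(w,\mu)$ are multiplicative up to non-zero constants, which we ignore. They send the spherical section to a nowhere vanishing multiple of the spherical section. We use four standard facts. The first three come from $SL_2$ (\cite{Win78}, \cite{Sha80}; see \cite[Section 3]{Seg18}). The fourth is the Langlands classification \cite{BW00}.

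\begin{itemize}
\item[(N1)] The operator $\N^*(w,\mu)=\prod_{\alpha\in R(w)}\Lf(1,\mu_\alpha)^{-1}\cdot\N(w,\mu)$ is entire. In particular, $\N(w,\mu)$ is holomorphic if $\Real\mu_\alpha>-1$ for all $\alpha\in R(w)$.
\item[(N2)] If $\alpha$ is simple and $\mu_\alpha=1$, then $\N(w_\alpha,\mu)$ is a non-zero scalar.
\item[(N3)] If $\alpha$ is simple and $\mu_\alpha=\ab^{-1}$, then the image of $\N(w_\alpha,w_\alpha\mu)$ is the space of left $SL_2(\alpha)$-invariant functions in $I_B(\mu)$. This space is killed by $\N^*(w_\alpha,\mu)$.
\item[(N4)] If $\Real\mu$ is dominant, the kernel of $\N(w_l,\mu)$ is the radical of $I_B(\mu)$, that is, the intersection of its maximal submodules. In particular $\N(w_l,\mu)\ne0$.
\end{itemize}

Call a germ at $s_0$ of a section of $I(\chi,s)$ \emph{regular} if it is the restriction of a section $f_\mu$ of $I_B(\mu)$, defined for $\mu$ near $\mu_{s_0}$, such that $\N(w,\mu)f_\mu$ is holomorphic for every $w\in W$. This is a variant of the good sections of \cite{Ike92}. The spherical section is regular.

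\begin{Lem}\label{nonzero}
For every $s_0$ there is a regular section $f_s$ such that $\N(s)f_s$ is non-zero at $s_0$.
\end{Lem}

\begin{proof}
Choose $u\in W$ with $\Real(u\mu_{s_0})$ dominant. For a holomorphic section $h$ of $I_B(u\mu)$, put $f_\mu=\N(u^{-1},u\mu)h$. Every $\N(w,\mu)f_\mu=\N(wu^{-1},u\mu)h$ is holomorphic by (N1). If $\alpha$ is a simple root of $M$, then $f_\mu$ is the image under $\N(w_\alpha,w_\alpha\mu)$ of a holomorphic section. So $f_{\mu_s}\in I(\chi,s)$ by (N3). Finally,
\[
\N(w_l,u\mu_s)h=\N(w_luw_0^{-1},w_0\mu_s)\,\N(s)f_{\mu_s}.
\]
The first operator on the right has antidominant target, so it is holomorphic at $s_0$ by (N1). By (N4), the left side is non-zero at $s_0$ for some $h$.
\end{proof}

\subsection{Finite Places}
An \emph{exponent} of a representation is a character occurring in its normalized Jacquet module along $B$.

\begin{Lem}\label{finite}
Assume that the place is finite and $\Real(s_0)<0$. Let $e$ be the order at $s_0$ of the local factor $b$.
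\begin{enumerate}
\item $\M(s)$ is holomorphic and non-zero at $s_0$. Hence $\N(s)$ has order $e$.
\item The exponent $w_0\mu_{s_0}$ occurs once in $I(\chi,s_0)$, and it occurs in every non-zero quotient.
\item If $f_s$ is holomorphic at $s_0$, then $t^ef_s$ is regular.
\end{enumerate}
\end{Lem}

\begin{proof}
The Bruhat filtration of the Jacquet module has quotients $w\mu_s$, $w\in W(P,G)$, and $w_0$ corresponds to the open cell \cite[Section 6.3]{Cas}. By Lemma~\ref{exponents}(2), $w_0\mu_{s_0}$ occurs once.

Put $\ell(f)=(\M(s)f_s)(1)$. On sections supported in the open cell, $\ell$ is holomorphic and non-zero. If $\ell$ had a pole, its leading coefficient would therefore exhibit $w_0\mu_{s_0}$ as an exponent of the other cells. This proves (1), in view of \eqref{telescope}.

Let $\pi$ be an irreducible quotient of $I(\chi,s_0)$. Its contragredient embeds in $I(\chi^{-1},-s_0)$, and so has the exponent $\mu'=(\chi^{-1}\circ\omega)\ab^{-s_0\omega-\rho_M}$. By Casselman's duality \cite[Section 4.2]{Cas}, $\pi$ has the exponent $w_l\mu'^{-1}=w_0\mu_{s_0}$. This proves (2).

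For (3), let $\cO$ be the ring of germs of holomorphic functions at $s_0$. Let $\cI$ be the $\cO[G]$-module of germs of holomorphic sections, and let $\cR$ be the submodule of regular ones. The Jacquet module of $\cI$ is the direct sum of the open-cell part, which $\ell$ maps isomorphically onto $\cO$, and the kernel of $\ell$. Choose $y\in T$ at which $w_0\mu_{s_0}$ differs from all the other $w\mu_{s_0}$. The projection onto the first summand is then
\[
p=\prod_{w\ne w_0}\frac{y-w\mu_s(y)}{w_0\mu_s(y)-w\mu_s(y)}\in\cO[T].
\]
By Lemma~\ref{nonzero} and \eqref{telescope}, $\ell(\cR)\supset t^e\cO$. Hence $p$ kills the Jacquet module of $\mathcal Q=(t^e\cI+\cR)/\cR$. Thus $\mathcal Q/t\mathcal Q$ is a quotient of $I(\chi,s_0)$ without the exponent $w_0\mu_{s_0}$, and it vanishes by (2). Nakayama's lemma, applied to the vectors fixed by each compact open subgroup, gives $\mathcal Q=0$.
\end{proof}

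\subsection{The Right Half-Plane}
We use the following results on $H_E$.

\begin{Thm}[Segal]\label{segal}
Let $\chi$ be of finite order and let $\sigma>0$.
\begin{enumerate}
\item The pole of $\Ei(\chi,\cdot,s,\cdot)$ at $\sigma$ has order $d(\chi,\sigma)$. If $\chi$ is everywhere unramified, the spherical section attains this order.
\item If $\chi^2=1$, the residual representation at $\frac12$ is square-integrable or irreducible. In particular, it is semisimple.
\end{enumerate}
\end{Thm}

Part (1) is \cite[Theorem 4.1]{Seg18}. The 2016 preprint of that paper assumed an Archimedean conjecture, and the unconditional statement is recorded in \cite[Theorem 3.1]{Seg19}. The residues at $\frac12$ that are not square-integrable are shown to be irreducible in \cite{Seg19}.

\section{Poles of the Eisenstein Series}

For the rest of Part 1, $G=H_E$ and $s_0$ is real.

\begin{Thm}\label{main}
Let $\chi$ be a unitary Hecke character, unramified outside $S$, and let $s_0\le0$. Then
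\[
n_S(\chi,s_0)=\max\Big\{d(\chi,-s_0),\ \sum_{\nu\in S}e_\nu\Big\}-\ord_{s=s_0}b(s).
\]
\end{Thm}

The local information needed for the proof is collected in Theorem~\ref{local}, which is proved in the next section. Among other things it says that $\N_\nu(s)$ has order exactly $e_\nu$ at $s_0<0$. The global step is the following proposition.

\begin{Prop}\label{key}
Let $s_0<0$ and $d=d(\chi,-s_0)$. Let $\varphi=\otimes\varphi_v$ be a section of $I(\chi^{-1},-s)$, holomorphic at $s=s_0$. Then $\Ei(\chi^{-1},\varphi,-s,\cdot)$ has order at most $d$ at $s_0$. It is holomorphic there if, at some place $\nu$ with $e_\nu>0$,
\begin{equation}\label{shape}
\varphi_\nu=t^{e_\nu}\N_\nu(s)f_\nu\qquad\text{with $f_\nu$ holomorphic.}
\end{equation}
\end{Prop}

We first record that
\begin{equation}\label{ed}
e_\nu\ge d,\qquad\text{unless $\nu$ is complex and $s_0=-\tfrac12$.}
\end{equation}
Indeed, $d$ is the number of trivial constituents in that factor of $b$ whose argument vanishes at $s_0$, and they remain trivial locally. At a complex place, $\Lf_\nu(2s+1,\chi^2)/\Lf_\nu(s+\frac12,\chi)$ has no zeros, by the duplication formula.

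\begin{proof}[Proof of Theorem~\ref{main} for $s_0<0$, given Proposition~\ref{key}]
Let $e=\sum_{\nu\in S}e_\nu$. For a holomorphic pure tensor $f_s$, spherical outside $S$, the section $\varphi=t^e\N(s)f_s$ is holomorphic. It is non-zero at $s_0$ for suitable $f_s$. By \eqref{FE},
\begin{equation}\label{reduction}
\Ei(\chi,f_s,s,g)=r(w_0,\mu_s)\,t^{-e}\,\Ei(\chi^{-1},\varphi,-s,g),
\end{equation}
and $r(w_0,\mu_s)$ has order $-\ord b$ by \eqref{telescope}. Lemma~\ref{exponents} gives $n_S\ge e-\ord b$.

If $d=0$ or $e>0$, the proposition gives equality. In this case $e\ge d$, by \eqref{ed} and because $d\le1$ at $s_0=-\frac12$.

If $e=0<d$, then by \eqref{ed} either $S$ is empty, or $s_0=-\frac12$, $\chi^2=1$ and $S$ consists of complex places. In both cases $\chi$ is everywhere unramified. Then $n_S\le d-\ord b$ by \eqref{reduction}, and the spherical section gives equality by Theorem~\ref{segal}(1).
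\end{proof}

The next four subsections prove Proposition~\ref{key}. Put $\mu_s'=w_0\mu_s$. The constant term to be studied is
\begin{equation}\label{CT2}
\sum_{w\in W(P,G)}r(w,\mu'_s)\,\N(w,\mu'_s)\varphi .
\end{equation}
All the local operators in it are holomorphic at $s_0$, by Theorem~\ref{local}(1).

\subsection{$\chi$ of Infinite Order}
By \eqref{values}, a factor in the denominator of $r(w,\mu_s')$ can vanish at $s_0$ only if it comes from a root $\gamma_I$ with $|I|\ge2$. These factors cancel against the numerators of the $\gamma_J\in R(w)$ with $|J|=|I|-1$, leaving Hecke $\Lf$-functions; see the tables in \cite{Seg18}. If $\chi$ has infinite order, none of the $\Lf$-functions in the numerator has a real pole. So \eqref{CT2} is holomorphic at $s_0$.

Together with Theorem~\ref{segal}(1), this proves the first assertion of the proposition. From now on we assume $d>0$ and \eqref{shape}. Then
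\begin{equation}\label{transfer}
\N_\nu(w,\mu_s')\varphi_\nu=t^{e_\nu}\N_\nu(ww_0,\mu_s)f_\nu .
\end{equation}

\subsection{$s_0=-\frac52$, $\chi=1$}
Only $r(w_0,\mu'_s)$ has a pole, and it is simple. For $w=w_0$, the section \eqref{transfer} is $t^{e_\nu}f_\nu$, which cancels it.

\subsection{$s_0=-\frac32$, $\chi$ Contained in $\tau_E$}
By \eqref{values}, the order of $r(w,\mu'_s)$ is the number of Galois orbits of roots $\gamma_I\in R(w)$ with $|I|=2$ over whose field of definition $\chi\circ\Nm$ is trivial. We sort the terms by the number $k$ of absolute roots $\gamma_I\in R(w)$ with $|I|=2$. For $k=0$ there is no pole.

\emph{Terms with $k=1$.} The root is fixed by the Galois group, and we may call it $\gamma_{34}$. There is a pole only if $\chi=1$, and it is simple. The set $R(w)$ contains $R(w_L)=\{\gamma_\emptyset,\gamma_3,\gamma_4,\gamma_{34}\}$, where $w_L=w_2w_3w_4w_2$. So $\N_\nu(w,\mu'_s)$ is $\N_\nu(w_L,\mu'_s)$ followed by a holomorphic operator. By Theorem~\ref{local}(4), it kills the value of $\varphi_\nu$ at $s_0$. The term is therefore holomorphic.

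\emph{Terms with $k\ge2$.} Here $R(w)$ contains $\theta$ and all $\gamma_I$ with $|I|\le1$. By \eqref{complement}, $ww_0$ is $1$, $w_2$ or $w_iw_2$ with $i\in\{1,3,4\}$.

We claim that $\N_\nu(ww_0,\mu_s)f_\nu$ is holomorphic at $s_0$. By (N1), the only doubtful case is $ww_0=w_iw_2$ with $\chi_\nu=1$, where the factor for $w_i$ has a simple pole. At $s_0$ the factor for $w_2$ is a scalar by (N2), and $f_\nu$ is left $SL_2(\alpha_i)$-invariant. So the residue vanishes by (N3).

Hence \eqref{transfer} vanishes to order at least $e_\nu\ge d$. The order of $r(w,\mu_s')$ is $d$, except when $k=3$ and $\chi=1$, where it is $d+1$. In that case there are two terms, $w=w_2w_0$ and $w=w_0$. Their sum has the form $t^{-1}(h+\M(w_2,w_2w_0\mu'_s)h)$ with $h$ holomorphic. It is holomorphic by \eqref{minusone}.

\subsection{$s_0=-\frac12$, $\chi^2=1$}
Since $e_\nu>0$, the place $\nu$ is not complex and $e_\nu=1$. Fix the components of $\varphi$ away from $\nu$. By Theorem~\ref{segal}, taking the residue is a homomorphism from $I_\nu(\chi,\frac12)$ to a semisimple module. It kills the radical, which contains the value of $\varphi_\nu$ by Theorem~\ref{local}(3). This completes the proof of Proposition~\ref{key}. \qed

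\subsection{$s_0=0$}
Here $d$ and all $e_\nu$ vanish. The order of $b$ is $1$ if $\chi^2=1$ and $0$ otherwise. The series is holomorphic. If $\chi^2\ne1$, then $w_0\mu_0\neq\mu_0$. By Lemma~\ref{exponents}(3) the term $f_s$ of \eqref{CT} can then be isolated, so $n_S=0$.

Let $\chi^2=1$. Write $w_0=u^{-1}w_2u$ with $u=w_Mw_2$. By \eqref{values} and (N1), the three corresponding factors of $\N(w_0,\mu_s)$ are holomorphic at $0$. The middle one is $1$ by \eqref{minusone}, so $\N(0)=1$. Further, $r(w_0,\mu_s)=c(-s)/c(s)$, where
\[
c(s)=\Lf(s+\tfrac52,\chi)\,\Lf_E(s+\tfrac32,\chi\circ\Nm)\,\Lf_E(s+\tfrac12,\chi\circ\Nm)\,\Lf(s-\tfrac12,\chi)\,\Lf(2s+1,1).
\]
Characters of order at most $2$ have root number $1$, so $c$ has odd order at $0$. Thus $\M(0)=-1$, and the series vanishes at $0$ by \eqref{FE}. The derivative at $0$ of the terms $w=1,w_0$ of \eqref{CT}, evaluated at $yg$ with $y\in T(\A)$, contains
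\[
2\log|\theta(y)|\cdot(\delta_B^{1/2}\mu_0)(y)\,f_0(g).
\]
No other term can cancel this, by Lemma~\ref{exponents}(3). So $n_S=-1$, and Theorem~\ref{main} is proved. \qed

\subsection{The Normalized Series and the Leading Terms}
For $s_0<0$, let $X_\nu\subset I_\nu(\chi^{-1},-s_0)$ be the image of the leading coefficient of $\N_\nu(s)$ at $s_0$.

\begin{Cor}\label{cor}
\begin{enumerate}
\item If $S$ contains a finite or a real place, then
\[
b^S(s)\prod_{\nu\in S\text{ complex}}\Lf_\nu(s+\tfrac12,\chi)\cdot\Ei(\chi,\cdot,s,\cdot)
\]
has order exactly $0$ at every point of $\Real(s)\le0$, on sections spherical outside $S$.
\item For $\chi$ of finite order, the points of $\C$ at which $n_S$ is unbounded as $S$ varies are $-\frac12$, $-\frac32$ and $-\frac52$.
\item Let $s_0<0$. Assume that $d(\chi,-s_0)=0$, or that $e_\nu>0$ for two places of $S$. Then the Laurent coefficients of order $n_S$ form a representation of $H_E(F_S)$ isomorphic to $\bigotimes_{\nu\in S}X_\nu$. For finite $\nu$, $X_\nu$ is the unique irreducible quotient of $I_\nu(\chi,s_0)$.
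\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from Theorem~\ref{main} and \eqref{ed}.

For (2), we must decide where infinitely many $b_\nu$ have a pole. The real poles of the finite factors lie among the three points. All three are poles when $\chi_\nu=1$ and $E_\nu$ is split. A pole with imaginary part $y\ne0$ requires $y\log q_\nu\in\pi\Q$, which holds for at most one residue characteristic.

For (3), use \eqref{reduction}. By Lemma~\ref{exponents}, the coefficient is non-zero when $\varphi$ is non-zero at $s_0$. The kernel of $f_{s_0}\mapsto\varphi|_{s=s_0}$ is spanned by pure tensors for which some $\varphi_v$ vanishes at $s_0$. For these, Proposition~\ref{key} still applies to $\varphi/t$, using a place other than $v$ if $d>0$. So the coefficient vanishes. The last statement is proved in Subsection~\ref{ssfinite}.
\end{proof}

\section{Local Intertwining Operators}

In this section $F$ is a local field, $\chi$ is unitary, and we drop $\nu$ from the notation.

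\begin{Thm}\label{local}
\begin{enumerate}
\item Let $s_0>0$, or let $F=\R$ and $s_0=0$. Then $\N(w,\mu_s)$ is holomorphic at $s_0$ for all $w\in W(P,G)$.
\item If $s_0<0$, then $\N(s)$ has order exactly $e$ at $s_0$.
\item If $F\ne\C$, $\chi^2=1$ and $s_0=-\frac12$, then $X$ lies in the radical of $I(\chi,\frac12)$.
\item If $\alpha_1$ is defined over $F$ and $\chi=1$, then $\N(w_L,\mu_{3/2})$ kills the image of every homomorphism $I(1,-\frac32)\to I(1,\frac32)$.
\end{enumerate}
\end{Thm}

\subsection{Proof of (1)}
By \eqref{values} and (N1), a pole can come only from $\gamma_{134}$. It requires $w=w_0$ and a pole of $\Lf(s-\frac12,\chi)$. In our range this means $s_0=\frac12$ and $\chi=1$, and the pole is simple. Consider the five factors of $w_0=w_2w_Mw_2w_Mw_2$ at this point, from right to left. The third has left $SL_2(\alpha_2)$-invariant image by (N3). The fourth is a scalar by (N2). So the residue of the fifth kills the result, by (N3).

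\subsection{Proof of (2) and (3) for Non-Archimedean $F$}\label{ssfinite}
Part (2) is Lemma~\ref{finite}(1).

Let $s_0<0$. The exponent $w_0\mu_{s_0}$ occurs once in $I(\chi^{-1},-s_0)$, by Lemma~\ref{exponents}(1). It occurs in every non-zero submodule, by Frobenius reciprocity. It also occurs in every non-zero quotient of $X$, by Lemma~\ref{finite}(2). Hence $X$ is irreducible and lies in every non-zero submodule of $I(\chi^{-1},-s_0)$. By Lemma~\ref{finite}(2), it is the only irreducible quotient of $I(\chi,s_0)$.

If $e>0$, the normalized operator on $I(\chi^{-1},-s_0)$ kills $X$, by multiplicativity. This operator is non-zero by Lemma~\ref{nonzero}. So $I(\chi^{-1},-s_0)$ is reducible, and all its maximal submodules contain $X$. This proves (3).

\subsection{Proof of (2) for Archimedean $F$}
Put $\eta=\chi\ab^s$, and let $p(\eta)$ be the order of $\M(s)$ at $\eta$. Let $e_\theta$ be a highest root vector and $\langle\ ,\ \rangle$ the Killing form. Sections of $I(\chi,s)$ are functions on the cone $\Ad(G)e_\theta$, homogeneous under $\eta^{-1}\ab^{-5/2}$. Up to a constant,
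\[
(\M(s)f)(1)=\int_{P\backslash G}f(v)\,\big(\eta\ab^{-5/2}\big)\big(\langle v,e_\theta\rangle\big)\,dv .
\]
Indeed, the integrand is a density on $P\backslash G$, and $\langle v,e_\theta\rangle$ is constant on $\Ad(U)e_{-\theta}$.

This is a meromorphic family of distributions. Its order is $p(\eta)$, since $K$-finite functions are dense. Its leading coefficient is an eigendistribution for $P$, so its support contains the base point. We may therefore restrict to the chart given by the opposite unipotent radical $\overline U$. Thus $p(\eta)$ is the order of the distribution
\[
\big(\eta\ab^{-5/2}\big)(\Delta)\ \text{ on }\overline U,\qquad
\Delta(\bar u)=\langle\Ad(\bar u)e_\theta,e_\theta\rangle .
\]
In particular $p(\eta)\ge0$, with equality for $\Real(s)$ large.

Write $\bar u=\exp(x+ze_{-\theta})$, with $x$ in the span of the eight root vectors $e_{-\gamma_I}$. Up to rescaling, $\Delta=q(x)-z^2$, where $q$ is a multiple of $\langle(\ad x)^4e_\theta,e_\theta\rangle$. There is no mixed term, because $(\ad x)^2$ kills the coroot of $\theta$. Over $\C$, $q$ is Cayley's hyperdeterminant, the relative invariant of $GL_2\times SO_4$ on $\C^2\otimes\C^4$. Its $b$-function is known \cite{Kim03}: there is a constant coefficient operator $q^*(\partial)$ with
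\[
q^*(\partial)\,q^{k+1}=(k+1)\beta_0(k)\,q^k,\qquad\beta_0(k)=(k+\tfrac32)^2(k+2).
\]
Frahm, Weiske and Zhang \cite[Theorem 5.1]{FWZ} prove a Bernstein--Sato identity for such kernels on Hermitian groups. We derive directly the one that we need.

\begin{Lem}\label{BS}
There is a differential operator $D$, with coefficients polynomial in $x$, $z$ and $s$, such that
\[
D\,\Delta^{s-3/2}=\beta(s)\,\Delta^{s-5/2},\qquad\beta(s)=s(s-\tfrac12)^2(s-\tfrac32).
\]
\end{Lem}

\begin{proof}
It suffices to treat integers $k=s-\frac52\ge0$. Let $\vartheta=\frac14\sum x_i\partial_{x_i}$ and $Z=\partial_z\circ z$. Expanding in powers of $q$ gives
\[
q^*(\partial)\Delta^{k+1}=(k+1)\beta_0(\vartheta)\Delta^k .
\]
By homogeneity, $\vartheta\Delta^k=(k+\frac12-\frac12Z)\Delta^k$. Since $\vartheta$ and $Z$ commute,
\[
\beta_0(\vartheta)\Delta^k=\beta_0(k+\tfrac12)\Delta^k+A(k,Z)\,Z\Delta^k
\]
for some polynomial $A$. Also $(k+1)Z\Delta^k=-\frac12\partial_z^2\Delta^{k+1}$. So $D=q^*(\partial)+\frac12A(k,Z)\partial_z^2$ works, as $(k+1)\beta_0(k+\frac12)=\beta(s)$.
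\end{proof}

\subsubsection*{The case $F=\R$}
Let $\iota$ be the identity character of $\R^\times$. Multiplication by $\Delta$ shows that $p(\eta\iota)\le p(\eta)$. If $\Real\eta<0$, then $\beta$ does not vanish, and Lemma~\ref{BS} gives $p(\eta)=p(\eta\iota)$.

The poles of $\Lf(0,\psi)$ are the characters $\psi=\iota^{-n}$, $n\ge0$. It follows that $\ord a$ is also unchanged by $\eta\mapsto\eta\iota$ when $\Real\eta<0$. For $0\le\Real\eta<1$, the operator $\N$ is holomorphic and non-zero, by (1) and Lemma~\ref{nonzero}, and $b$ has no pole. So $p=\ord a$ there, and hence for all $\Real\eta<0$. By \eqref{telescope}, $\N(s)$ has order $\ord b$.

\subsubsection*{The case $F=\C$}
Write $\eta(z)=z^u\bar z^{u'}$ with $u-u'\in\Z$. By symmetry we may assume $u-u'\ge0$. Then $a$ has the poles of $\Gamma(u-\frac32)\Gamma(u-\frac12)^2\Gamma(2u)$, and $\Lf(s+\frac12,\chi)$ has those of $\Gamma(u+\frac12)$. So we must show that $p(u,u')$ equals
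\[
p_0(u)=\ord\ \Gamma(u-\tfrac32)\,\Gamma(u-\tfrac12)^2\,\Gamma(u).
\]
Apply Lemma~\ref{BS} in the holomorphic variables. It shows that $p(u,u')-p(u+1,u')$ is at most the multiplicity of $u$ as a root of $\beta$. Iterating gives $p(u,u')\le p_0(u)$.

Multiplication by $\Delta$ or $\overline\Delta$ shows that $p$ does not increase when $u$ or $u'$ is raised by $1$. The number $p_0(u)$ is positive only for $u=\frac32$, for $u\in\frac12-\Z_{\ge0}$ and for $u\in-\Z_{\ge0}$, where it is $1$, $3$ and $1$ respectively. In these three cases raise both $u$ and $u'$ to $\frac32$, $\frac12$ and $0$ respectively. There $\M(s)$ multiplies the spherical vector by $a/b$, which has order $1$, $3$ and $1$. Hence $p(u,u')\ge p_0(u)$.

\subsection{Proof of (3) for $F=\R$}
Put $\mu^+=w_2w_M\mu_{1/2}$. Its real part is the dominant weight $\theta$, and $\mu^+_{\alpha_2}=\chi\ab$. We claim that $\N(w_Mw_2,\mu^+)$ maps $I_B(\mu^+)$ onto $I(\chi,\frac12)$.

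By (N3) and induction in stages, $\N(w_M,w_M\mu_{1/2})$ has image $I(\chi,\frac12)$. If $\chi=\mathrm{sgn}$, then $\N(w_2,\mu^+)$ is invertible by (N1), and the claim follows.

Let $\chi=1$. The operator $\N(w_1w_2,\mu^+)$ is induced from the Levi subgroup whose derived group is the $SL_3(\R)$ attached to $\alpha_1,\alpha_2$. There it is non-zero on the spherical vector. By (N3), it takes values in the space of even functions on $\R^3\setminus\{0\}$, homogeneous of degree $-1$. That space is irreducible, since reducibility occurs only in degrees $0,2,4,\dots$ and $-3,-5,\dots$ \cite{HL99}. So $\N(w_1w_2,\mu^+)$ has the same image as $\N(w_1,w_M\mu_{1/2})$. Applying the operator for $w_3w_4$ proves the claim.

Now let $\varphi\in X$, and write $\varphi=\N(w_Mw_2,\mu^+)h$. Since $e=1$, we have $\N(\frac12)\varphi=0$. As in the proof of Lemma~\ref{nonzero}, this gives $\N(w_l,\mu^+)h=0$. So $h$ lies in the radical of $I_B(\mu^+)$ by (N4), and $\varphi$ lies in the radical of $I(\chi,\frac12)$.

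\subsection{Proof of (4)}
Let $Q$ be the standard parabolic subgroup whose Levi subgroup $L$ has simple roots $\alpha_2,\alpha_3,\alpha_4$. In the usual coordinates for $D_4$,
\[
\mu_{3/2}=(1,2,-1,0),\qquad\rho_L=(0,2,1,0),\qquad\theta=(1,1,0,0).
\]
Elements of $I(1,\frac32)$ restrict to densities on $(P\cap L)\backslash L$, and $\N(w_L,\mu_{3/2})$ is a multiple of integration over this quadric. So its image lies in $\Ind_Q^G\ab^{\varepsilon}$, where $\varepsilon=(1,0,0,0)$. We show that there is no non-zero map from $I(1,-\frac32)$ to $\Ind_Q^G\ab^\varepsilon$.

Let $F$ be non-Archimedean. The exponents of $\Ind_Q^G\ab^\varepsilon$ are $w(\varepsilon-\rho_L)$ with $w\Phi_L^+>0$. Their inner product with $\theta$ is at most $1$. By Lemma~\ref{finite}(2), every non-zero quotient of $I(1,-\frac32)$ has the exponent $\mu_{3/2}$, whose inner product with $\theta$ is $3$.

Let $F$ be Archimedean, let $k=[F:\R]$, and let $\mathfrak g$ be the complexified Lie algebra of $G(F)$. By duality, a non-zero map gives a submodule $0\ne Y\subset I(1,\frac32)$ that is a quotient of $\Ind_Q^G\ab^{-\varepsilon}$. The algebra $U(\mathfrak g)$ acts on the latter by twisted differential operators on a variety of dimension $6k$. So the associated variety of $\mathrm{Ann}(Y)$ has dimension at most $12k$.

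On the other hand, evaluation at $1$ is a non-zero element of $Y^*$. It generates a quotient of the generalized Verma module $V=U(\mathfrak g)\otimes_{U(\mathfrak p)}\C_{-4\theta}$, with one such tensor factor for each simple factor of $\mathfrak g$.

We check that $V$ is irreducible. With $\rho$ the half-sum of the positive roots, $-4\theta+\rho=-\frac32\theta+\rho_M$. Let $\lambda$ be the highest weight of another $\mathfrak m$-type of a factor of $V$. The component of $\lambda+\rho$ along $\theta$ is $-c\theta$ with $c>\frac32$. Its orthogonal component is at least as long as $\rho_M$. So the Casimir operator excludes $\lambda$ as the highest weight of a submodule.

Hence $V\subset Y^*$. The associated variety of $\mathrm{Ann}(Y)$ therefore contains all conjugates of $\mathfrak u$, and these form a set of dimension $18k$. This contradiction completes the proof of Theorem~\ref{local}. \qed

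\part{Applications}

\section{The Twisted Standard $\Lf$-function of $G_2$}

Let $\pi$ be a cuspidal representation of $G_2(\A)$ and let $\chi$ be of finite order. The main result of \cite{Seg17} provides an algebra $E$ with the following property. If $S$ contains the Archimedean places and all places where the data ramify, then for $\phi\in\pi$
\[
\int_{G_2(F)\backslash G_2(\A)}\phi(g)\,b^S(s)\,\Ei(\chi,f_s,s,g)\,dg
=\Lf^S(s+\tfrac12,\pi,\chi,\st)\,Z_S(s).
\]
Here $Z_S$ is the integral over the places of $S$, taken without normalizing factors. It can be made holomorphic and non-zero at any given point.

\begin{Cor}\label{G2}
Let $S$ be as above, and assume that it contains a finite or a real place. Then $\Lf^S(s,\pi,\chi,\st)$ is holomorphic on $\C\setminus\{1,2\}$. Its poles at $1$ and $2$ have order at most $1$ and $2$ respectively.
\end{Cor}

\begin{proof}
By Corollary~\ref{cor}(1), the integral is holomorphic in $\Real(s)\le0$. In $\Real(s)>0$ the function $b^S$ is holomorphic, and the poles are bounded by $d$, as in \cite{Seg18}. The residue of the series at $\frac52$ is constant, so it is orthogonal to $\phi$.
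\end{proof}

The new part of this statement is the half-plane $\Real(s)\le\frac12$. With it, the bound on the order of poles conjectured by Ginzburg and Hundley \cite{GH15} holds at every point of $\C$.

\section{Maximal Parabolic Subgroups of Split Groups}

\begin{Thm}\label{general}
Let $G$ be split, simple and simply-connected, and let $P$ be maximal. Let $\chi$ be of finite order and trivial at infinity. Let $S$ be a finite set of finite places which contains the ramified places of $\chi$ and a place $\nu_0$ such that $\chi_{\nu_0}$ has the same order as $\chi$. Then
\[
n_S(\chi,s_0)=-\ord_{s=s_0}b^S(s)\qquad\text{for all $s_0\in\C$ with $\Real(s_0)<0$.}
\]
\end{Thm}

The proof uses the familiar cancellation along walls for the Borel Eisenstein series, together with a deformation that moves the real zeros of the $\Lf$-functions. The idea that such formulas depend only on the poles and the functional equation of the $\Lf$-function is used for the spherical spectrum by Kazhdan and Okounkov \cite{KO}.

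\begin{proof}
By Lemma~\ref{finite}(1) and \eqref{telescope}, $\M(s)$ has order $-\ord b^S$ on sections spherical outside $S$. Lemma~\ref{exponents} gives $n_S\ge-\ord b^S$. We prove the opposite inequality for a pure tensor $f_s$.

\emph{Step 1: denominators.} Let $w\in W(P,G)$, and let $n_j^w(h)$ count those of the $n_j(h)$ roots that lie in $R(w)$. In the dual Lie algebra, the span of the root spaces of $\alpha^\vee$, $\alpha\in R(w)$, is stable under the lowering operator of the principal $\mathfrak{sl}_2$ of the dual of $M$. This operator raises $h$ by $1$. On the full $(j,h)$-space its kernel has dimension $m_j(h)$. Therefore
\[
m_j(h)-n^w_j(h)+n^w_j(h+1)\ge0 .
\]
The left side is the exponent of $\Lf(js+h+1,\chi^j)$ in $b(s)r(w,\mu_s)$. So $b(s)r(w,\mu_s)$ is a product of $\Lf$-functions and exponentials.

Suppose $s_0\notin\R$. Then these products are holomorphic at $s_0$. By Lemma~\ref{finite}(3), $f_s/\prod_{\nu\in S}b_\nu(s)$ is regular at every place. So $b^S$ times \eqref{CT} is holomorphic, as required.

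From now on $s_0$ is real. By Lemma~\ref{finite}(3), applied at the places of $S\setminus\{\nu_0\}$, it suffices to prove that $b^{\nu_0}(s)$ times \eqref{CT} is holomorphic at $s_0$ when $f_\nu$ is regular for all $\nu\ne\nu_0$. A superscript $\nu_0$ means that the factor at $\nu_0$ is removed.

\emph{Step 2: moving the real zeros.} Let $\psi$ run over the powers of $\chi$. Let $x\in(0,1)$ be a zero of $\Lf(z,\psi)$, of multiplicity $m$. The functional equation pairs $(x,\psi)$ with $(1-x,\psi^{-1})$. If the two are distinct, we multiply, once for each such pair,
\[
\Lf(z,\psi)\ \text{ by }\Big(1-\frac{\delta}{z-x}\Big)^m,\qquad
\Lf(z,\psi^{-1})\ \text{ by }\Big(1+\frac{\delta}{z-1+x}\Big)^m .
\]
If they coincide, then $x=\frac12$ and $\psi^2=1$, and $m$ is even because the root number is $1$. We then multiply $\Lf(z,\psi)$ by $(1-\delta^2/(z-\frac12)^2)^{m/2}$.

The resulting functions $\Lf_\delta$ have the same poles and functional equations as $\Lf$, and tend to $\Lf$ as $\delta\to0$. For small $\delta\ne0$ they vanish at none of the finitely many relevant points $js_0+h+1$. Define $r_\delta$ and $b_\delta$ with $\Lf_\delta$ in place of $\Lf$, leaving all local factors and operators unchanged. Put
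\[
C_\delta(s)=b_\delta^{\nu_0}(s)\sum_{w\in W(P,G)}r_\delta(w,\mu_s)\,(\N(w,\mu_s)f_s)(g).
\]
By Step 1, $C_\delta$ is holomorphic on a punctured disc about $s_0$ that does not depend on $\delta$. It tends to $C_0$ locally uniformly there. So it suffices to show that $C_\delta$ is holomorphic at $s_0$ for small $\delta\neq0$.

\emph{Step 3: a function of several variables.} Put $\mu^0=\mu_{s_0}$. For $\mu$ near $\mu^0$, write $\mu_\alpha=\mu^0_\alpha\ab^{x_\alpha}$. Extend $f_s$ to a holomorphic section $f_\mu$ of $I_B(\mu)$, using regularity at the places $\nu\ne\nu_0$. Let
\[
Z(\mu)=\prod_{\alpha>0}\Lf_\delta(1,\mu_\alpha),\qquad\text{so that}\qquad
Z(w\mu)=Z(\mu)\,r_\delta(w,\mu).
\]
Let $\Sigma=\{\alpha>0:\mu^0_\alpha=\ab\}$, a subset of $\Phi_U$. We claim that
\[
\Theta(\mu)=\prod_{\alpha\in\Sigma}x_\alpha\cdot\prod_{\alpha>0}\Lf_{\nu_0}(1,\mu_\alpha)^{-1}\cdot\sum_{w\in W}Z(w\mu)\,(\N(w,\mu)f_\mu)(g)
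\]
is holomorphic near $\mu^0$. The factor of the $w$-term at $\nu_0$ is
\begin{equation}\label{nu0}
\prod_{\alpha>0,\ w\alpha>0}\Lf_{\nu_0}(1,\mu_\alpha)^{-1}\cdot\N^*_{\nu_0}(w,\mu)f_{\nu_0},
\end{equation}
which is holomorphic. So poles can come only from $Z(w\mu)$. They are simple and lie on hyperplanes $x_\alpha=0$ with $\alpha>0$. It suffices to check a generic point of each hyperplane.
\begin{itemize}
\item If $\mu^0_\alpha=\ab$, the factor $x_\alpha$ cancels the pole.
\item If $\mu^0_\alpha=\ab^{-1}$, there is a pole only when $w\alpha>0$. It is cancelled by the factor for $\alpha$ in \eqref{nu0}.
\item If $\mu_\alpha^0=1$, then $Z(w\mu)$ and $Z(ww_\alpha\mu)$ have opposite residues. Conjugating $\alpha$ to a simple root in \eqref{minusone} gives $\N(w_\alpha,\mu)=1$ at generic points of the hyperplane. So the poles of the terms $w$ and $ww_\alpha$ cancel.
\end{itemize}

\emph{Step 4: restriction to $\mu=\mu_s$.} At a generic point of this line, each term of $\Theta$ is holomorphic. If $w\notin W(P,G)$, then $w\alpha<0$ for some simple root $\alpha$ of $M$. Then $\N^*_{\nu_0}(w,\mu_s)$ factors through $\N^*_{\nu_0}(w_\alpha,\mu_s)$, and the term vanishes by (N3). In the other terms, the roots of $M$ contribute values of $\Lf_\delta^{\nu_0}(z,1)$ at integers $z\le0$. These values are finite and non-zero. Thus, up to a non-zero constant,
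\[
\Theta(\mu_s)=t^{|\Sigma|}\,Y(s)\,C_\delta(s),\qquad
Y(s)=\prod_{j,h}\Lf^{\nu_0}_\delta(js+h+1,\chi^j)^{n_j(h)-m_j(h)} .
\]

Consider a factor of $Y$ at $s_0$, with argument $z=js_0+h+1$. If $z\ne0,1$, it is finite and non-zero by Step 2. The same holds if $z=0$. Indeed, by the choice of $\nu_0$, the local factor has a pole at $0$ exactly when the complete function does. If $z=1$, the factor is non-zero, and it has a pole exactly when $\chi^j=1$. In that case $h=-js_0>0$, so
\[
n_j(h)-m_j(h)=n_j(h+1).
\]
This is the number of roots $\alpha\in\Sigma$ with $\langle\omega,\alpha^\vee\rangle=j$. Hence $Y$ has a pole of order exactly $|\Sigma|$ at $s_0$. Since $\Theta$ is holomorphic, so is $C_\delta$.
\end{proof}

\begin{Remark}
If $S$ contains no suitable $\nu_0$, one can be added by Chebotarev's theorem. This gives
\[
0\le n_S(\chi,s_0)+\ord_{s=s_0}b^S\le\ord_{s=s_0}b_{\nu_0}.
\]
Together with Step 1, it shows that the formula holds for such $S$ too, except possibly at the finitely many points $-(h+1)/j$ with $m_j(h)>0$. We do not settle those points for such $S$.
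\end{Remark}

\end{document}
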